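\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cr}{\mathscr{C}(u)}
\newcommand{\Cv}{\mathscr{K}(u)}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Critical Points of the Torsion Function of a Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B38, 31A05, 14P15}
\keywords{Torsion function, localization landscape, critical points, polygons, harmonic mappings}

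\begin{abstract}
The torsion function of a convex planar domain has a single critical point, while on a non-convex domain it may have arbitrarily many. We bound their number for polygons. On every simple polygon with $N$ vertices the torsion function has at most $CN^{2}$ critical points, where $C$ is an absolute constant. No assumption is made on the angles, on the side lengths or on the non-degeneracy of the critical points. We also give a sharp bound on the number of components of the set where the function is concave, and examples with at least $N-3$ critical points.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The torsion function of a planar domain has been studied since Saint-Venant. It has received new attention as the \emph{localization landscape} of Filoche and Mayboroda \cite{FM}. Its local maxima are used to predict where low eigenfunctions concentrate, and their basins under the gradient flow serve as localization regions \cite{ADFJM}. A basic problem is to bound the number of its critical points in terms of the complexity of the domain (see \cite{LR} and the survey \cite{Mag}).

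On a convex domain there is exactly one critical point, by a theorem of Makar-Limanov \cite{ML}. Cabr\'e and Chanillo \cite{CC} proved the same for stable solutions of semilinear equations when the boundary has positive curvature. Without convexity, index formulas \cite{AM} control only the difference between the numbers of maxima and saddle points. Gladiali and Grossi \cite{GG} showed that there may be any number of maxima on a star-shaped domain whose boundary curvature vanishes just twice.

The closest earlier work is due to Lundberg and Ramachandran \cite{LR}. They obtained upper bounds for two algebraic classes of domains: quadrature domains, and domains bounded by a curve $|z|^{2}=2\Re f(z)$ with $f'$ rational. In the latter class the critical points are zeros of a rational harmonic function, and the theorem of Khavinson and Neumann \cite{KN} applies. For a general polygon the corresponding equation is transcendental, and to our knowledge no bound depending only on the number of vertices was known. We prove such a bound here. For the related finiteness question for eigenfunctions on a fixed polygon we refer to Judge and Mondal \cite{JM}.

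\subsection{Preliminaries}

\noindent Let $P\subset\C$ be the interior of a simple polygon with $N$ vertices. Its interior angles are $\pi\alpha_{1},\dots,\pi\alpha_{N}$, where $\alpha_{j}\in(0,2)$ and $\alpha_j\ne1$. A vertex is \emph{convex} if $\alpha_{j}<1$ and \emph{reflex} otherwise. We denote the number of convex vertices by $N_{c}$. The \emph{torsion function} of $P$ is the solution $u\in C^{2}(P)\cap C(\overline{P})$ of
\begin{equation}
-\Delta u=2\ \text{ in }P,\qquad u=0\ \text{ on }\partial P.
\end{equation}
It is positive and real analytic in $P$. The set of its critical points in $P$ is denoted by $\Cr$.

We encode the first three derivatives of $u$ by
\begin{equation}
V=2u_{z}=u_{x}-iu_{y},\qquad\omega=2u_{zz},\qquad\psi=2u_{zzz}.
\end{equation}
Since $V_{\bar z}=-1$, the functions $\omega$ and $\psi=d\omega/dz$ are holomorphic, and
\begin{equation}\label{eq:dV}
dV=\omega\,dz-d\bar z.
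\end{equation}
The second derivative of $u$ in the direction of a unit vector $e\in\C$ is
\begin{equation}\label{eq:hess}
u_{ee}=\Re(e^{2}\omega)-1.
\end{equation}
Thus the Hessian has eigenvalues $-1\pm|\omega|$. In particular it always has a negative eigenvalue.

The letter $C$ stands for positive absolute constants, which may change from line to line.

\subsection{Definitions and main results}

\noindent The main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the torsion function of every simple polygon with $N$ vertices has at most $CN^{2}$ critical points.
\end{thm}

The bound is uniform as the polygon degenerates, so it covers long channels, narrow necks and very short sides. Degenerate critical points are included in the count. Every component of a set $\{u>a\}$ contains a local maximum, and we obtain the following consequence.

\begin{cor}
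On a simple polygon with $N$ vertices, the gradient flow of the torsion function has at most $CN^{2}$ basins of local maxima, and each set $\{u>a\}$ has at most $CN^{2}$ components.
\end{cor}

The proof of theorem \ref{thm:main} starts from the second derivatives of $u$, for which an exact count is available.

\begin{defn}
An \emph{umbilic} of $u$ is a point of $P$ at which the Hessian is a multiple of the identity, that is, a zero of $\omega$. The \emph{concavity set} of $u$ is the set where the Hessian is negative definite,
\begin{equation}
\Cv=\{z\in P:\ |\omega(z)|<1\}.
\end{equation}
\end{defn}

\begin{thm}\label{thm:concavity}
Let $P$ be a simple polygon with $N_{c}$ convex vertices.
\begin{enumerate}
\item\label{it:umb} There are exactly $N_{c}-2$ umbilics, counted with multiplicity.
\item\label{it:deg} The map $\omega$ from $\Cv$ to the unit disc $\D$ is proper and has degree $N_{c}-2$.
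\item\label{it:comp} The set $\Cv$ has at most $N_{c}-2$ components.
\end{enumerate}
\end{thm}

\begin{rem}
Every non-degenerate maximum lies in $\Cv$. However, a component of $\Cv$ need not be convex, so claim \eqref{it:comp} does not by itself bound the number of maxima. The possibility to be excluded is that $u$ oscillates many times along a curved, almost level ridge.
\end{rem}

The next proposition shows that claim \eqref{it:comp} is sharp, and that the bound in theorem \ref{thm:main} has to grow at least linearly. We do not determine the exact order of growth between $N$ and $N^{2}$.

\begin{prop}\label{prop:example}
For every $k\geq1$ there is a simple polygon with $2k+1$ vertices, $k+2$ of them convex, for which $u$ has at least $k$ local maxima and at least $2k-1$ critical points, and $\Cv$ has exactly $k$ components. For every $N\geq3$ there is a simple polygon with $N$ vertices and at least $N-3$ critical points.
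\end{prop}

Two known ideas enter the proof. The first goes back to Trefftz \cite{Tr}: the function $\omega$ maps the sides of $P$ into straight lines, and is therefore given by an integral of Schwarz--Christoffel type. The second is Khovanskii's method of counting solutions by applying Rolle's theorem along curves \cite{Kh}. We use it to bound the number of zeros of $V$ by the number of cusps of a nearby planar map. These cusps turn out to be zeros of a second planar map, and the cusps of the second map lie over an algebraic curve of degree at most $CN$. At that stage B\'ezout's theorem applies.

\medskip
\noindent Section \ref{sec:hess} describes the Hessian and contains the proof of theorem \ref{thm:concavity}. Theorem \ref{thm:main} is proved in section \ref{sec:count} and proposition \ref{prop:example} in section \ref{sec:ex}. Section \ref{sec:sum} lists some open problems.

\section{The structure of the Hessian on a polygon}\label{sec:hess}

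\subsection{Some basics on the Schwarz--Christoffel map}

\noindent Let $w\mapsto z(w)$ be a conformal map of $\D$ onto $P$, and let $a_{j}\in\partial\D$ be the preimages of the vertices. Then
\begin{equation}\label{eq:SC}
z_{w}=A\prod_{j=1}^{N}(w-a_{j})^{\alpha_{j}-1},\qquad A\neq0.
\end{equation}
Near $a_{j}$ the difference $z(w)-z(a_{j})$ equals $(w-a_{j})^{\alpha_{j}}$ times a non-vanishing holomorphic function. We regard functions on $P$ also as functions of $w$. A subscript $w$ denotes the derivative with respect to $w$.

\begin{defn}
A \emph{power product} is a function on $\D$ of the form $A\prod_{k}(w-b_{k})^{\gamma_{k}}$, where $A\ne0$, the product is finite, and each exponent $\gamma_{k}$ is real and is an integer unless $|b_{k}|=1$. Its \emph{size} is $\sum_{k}(1+|\gamma_{k}|)$.
\end{defn}

The function \eqref{eq:SC} is a power product of size at most $2N$. A non-zero rational function of degree $m$ is a power product of size at most $4m$. The logarithmic derivative of a power product of size $m$ is rational of degree at most $m$.

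\subsection{Proofs of lemmata}

\begin{lem}\label{lem:side}
The function $u$ extends real analytically across each open side of $P$. If $e$ is a unit vector along the side, then on that side
\begin{equation}\label{eq:side}
\Re(e^{2}\omega)=1,\qquad\Re(e^{3}\psi)=0.
\end{equation}
Moreover, $\psi$ is not identically zero.
\end{lem}

\begin{proof}
If the side lies on the real axis, then $u+y^{2}$ is harmonic and vanishes on it, so it extends by reflection. The first identity follows from \eqref{eq:hess} and $u_{ee}=0$. The second is its derivative along the side. If $\psi\equiv0$, then $u$ is a non-zero quadratic polynomial vanishing on three distinct lines, which is impossible.
\end{proof}

The next lemma is the usual expansion at a corner. We include the derivation since the signs of the coefficients are needed.

\begin{lem}\label{lem:vertex}
Suppose that near the origin $P$ coincides with the sector $0<\arg z<\pi\alpha$. As $z\to0$ the following holds.
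\begin{enumerate}
\item If $\alpha<\frac12$, then $\omega\to e^{-i\pi\alpha}/\cos\pi\alpha$ and $z\psi\to0$.
\item If $\alpha=\frac12$, then $\omega=\frac{4i}{\pi}\log z+O(1)$ and $z\psi=O(1)$.
\item If $\alpha>\frac12$, then for some $A>0$
\[
V\sim-iAz^{1/\alpha-1},\qquad\omega\sim-iA\Big(\frac1\alpha-1\Big)z^{1/\alpha-2},\qquad\frac{z\psi}{\omega}\to\frac1\alpha-2.
\]
\end{enumerate}
In all cases $\psi=O(|z|^{1/\alpha-3})$. If $\alpha<1$, then $V\to0$.
\end{lem}

\begin{proof}
Put
\[
u_{0}=\begin{cases}
-y^{2}+xy\tan\pi\alpha, & \alpha\neq\frac12,\frac32,\\[2pt]
-y^{2}-\frac{1}{\pi\alpha}\Im(z^{2}\log z), & \alpha=\frac12,\frac32.
\end{cases}
\]
Near the origin $u-u_{0}$ is harmonic, continuous up to the boundary and zero on both rays. Reflection in the variable $z^{1/\alpha}$ gives a convergent expansion with real coefficients,
\[
u=u_{0}+\sum_{k\geq1}A_{k}\Im z^{k/\alpha}.
\]
By Hopf's lemma, on the part of a small circle $|z|=r$ which lies in the sector we have $u\geq\delta\Im z^{1/\alpha}$ for some $\delta>0$. As $u$ is superharmonic, the same holds for $|z|<r$. If $\alpha>\frac12$, then $u_{0}=o(|z|^{1/\alpha})$, and so $A_{1}>0$. All the claims now follow by differentiating the expansion.
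\end{proof}

We use the observation of Trefftz in the following form.

\begin{lem}\label{lem:rational}
The function $\Phi=\psi z_{w}^{3}$ is a non-zero rational function of $w$ of degree at most $CN$. Hence $\psi$ is a power product of size at most $CN$.
\end{lem}

\begin{proof}
On the arc of $\partial\D$ corresponding to a side, $iwz_{w}$ is a real multiple of the direction of that side. By \eqref{eq:side}, $w^{3}\Phi$ is real on this arc. It therefore extends by reflection to a holomorphic function on the Riemann sphere minus the points $a_{j}$. By lemma \ref{lem:vertex} and \eqref{eq:SC},
\[
\Phi=O\big(|w-a_{j}|^{1-3\alpha_{j}}\,|w-a_{j}|^{3\alpha_{j}-3}\big)=O\big(|w-a_{j}|^{-2}\big).
\]
So $w^{3}\Phi$ is rational of degree at most $2N$. It is non-zero by lemma \ref{lem:side}.
\end{proof}

\subsection{Proof of theorem \ref{thm:concavity}}

\begin{proof}[Proof of theorem \ref{thm:concavity}]
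By lemmata \ref{lem:side} and \ref{lem:vertex}, $|\omega|\geq1$ on the sides and near the vertices. We apply the argument principle to the positively oriented boundary of $P$, indented by small circular arcs around the vertices, and let their radii tend to zero.

On a side with direction $e$, put $\vartheta=\arg(e^{2}\omega)$. By \eqref{eq:side} this may be taken in $(-\frac\pi2,\frac\pi2)$, and the increment of $\arg\omega$ along the side equals that of $\vartheta$. At a vertex, let $\vartheta_{\rm in}$ and $\vartheta_{\rm out}$ be the limits of $\vartheta$ along the incoming and outgoing sides. Let $\delta$ be the limiting increment of $\arg\omega$ along the indentation. The total increment of $\arg\omega$ is the sum of $\vartheta_{\rm in}-\vartheta_{\rm out}+\delta$ over the vertices.

In the coordinates of lemma \ref{lem:vertex}, the outgoing side is $\arg z=0$, and $\arg z$ decreases from $\pi\alpha$ to $0$ along the indentation. That lemma gives the following values.
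\[
\begin{array}{c|ccc|c}
 & \vartheta_{\rm in} & \vartheta_{\rm out} & \delta & \vartheta_{\rm in}-\vartheta_{\rm out}+\delta\\ \hline
0<\alpha<1/2 & \pi\alpha & -\pi\alpha & 0 & 2\pi\alpha\\
1/2\leq\alpha<1 & \pi/2 & -\pi/2 & \pi(2\alpha-1) & 2\pi\alpha\\
1<\alpha<2 & -\pi/2 & \pi/2 & \pi(2\alpha-1) & 2\pi(\alpha-1)
\end{array}
\]
Since $\sum\alpha_{j}=N-2$, the number of zeros of $\omega$ is $(N-2)-(N-N_{c})=N_{c}-2$. This proves \eqref{it:umb}.

The inequality $|\omega|\geq1$ on the sides and near the vertices shows that $\omega:\Cv\to\D$ is proper. Its degree is the number of zeros, which gives \eqref{it:deg}. Each component of $\Cv$ is mapped properly onto $\D$ and hence contains a zero, which gives \eqref{it:comp}.
\end{proof}

\section{The number of critical points}\label{sec:count}

\subsection{Some basics on counting along curves}

\noindent We need a form of Rolle's theorem and a form of B\'ezout's theorem.

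\begin{lem}\label{lem:rolle}
Let $\Sigma$ be a compact surface with piecewise smooth boundary, and let $f,g$ be real analytic on a neighborhood of $\Sigma$. Suppose that $a$ is a regular value of $f$ and that $f=a$ has $p$ solutions on $\partial\Sigma$. Put $\Gamma=\{f=a\}\cap\operatorname{int}\Sigma$. Then for any $b$ the number of isolated solutions of $g=b$ on $\Gamma$ is at most $p+q$, where $q$ is the number of points at which the derivative of $g$ along $\Gamma$ changes sign.
\end{lem}

\begin{proof}
The curve $\Gamma$ consists of circles and of at most $p$ open arcs, since each arc has two ends and each boundary point receives at most two ends. Between consecutive isolated solutions on a component, $g$ has a strict local extremum. So $k$ isolated solutions give at least $k$ sign changes on a circle, and at least $k-1$ on an arc.
\end{proof}

By an \emph{algebraic curve of degree at most $D$} we mean the zero set in $\C=\R^2$ of a non-zero real polynomial of degree at most $D$.

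\begin{lem}\label{lem:bezout}
Let $W$ be an algebraic curve of degree at most $D$, let $S$ be a finite set, and let $f_{1},f_{2},f_{3}$ be real polynomials of degree at most $D'$. Then $W$ is a union of at most $C(D^{2}+DD'+|S|)$ points and open arcs with the following properties. The arcs avoid $S$ and the singular points of a square-free equation of $W$. On each arc, each $f_{i}$ vanishes either identically or nowhere.
\end{lem}

\begin{proof}
The multiplicities $m$ of the singular points satisfy $\sum m(m-1)\leq D(D-1)$, and at most $2m$ half-branches meet at such a point. There are at most $2D$ unbounded half-branches, and at most $CD^{2}$ closed components by Harnack's theorem. So the non-singular part of $W$ has at most $CD^{2}$ components. By B\'ezout's theorem, $f_{i}$ has at most $DD'$ zeros on the irreducible components whose equations do not divide $f_{i}$. We cut at these zeros, at the points of $S$ and at one point of each closed component.
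\end{proof}

\subsection{Two planar maps}

\noindent For $t>0$ we consider the perturbation
\begin{equation}
V_{t}=V+(1-t)\bar z,\qquad dV_{t}=\omega\,dz-t\,d\bar z.
\end{equation}
Its Jacobian is $|\omega|^{2}-t^{2}$, which vanishes on the set $Z_{t}=\{|\omega|=t\}$.

Let $E\subset\overline{\D}$ consist of the points $a_{j}$ and the zeros of $\Phi$ in $\overline{\D}$. By lemma \ref{lem:rational}, $|E|\leq CN$. The second map is defined on the surface
\begin{equation}
Y=\big\{(w,\eta):\ w\in\overline{\D}\setminus E,\ \ \eta^{3}=-\psi(w)^{2}\big\}.
\end{equation}
This is an unbranched three-sheeted cover of $\overline{\D}\setminus E$, possibly disconnected. Since $\psi\neq0$ there, $\omega$ is a local holomorphic coordinate on $Y$. We put
\begin{equation}\label{eq:defs}
G_{t}=\omega-t\frac{\eta}{|\eta|},\qquad\varphi=\frac{d\eta}{d\omega},\qquad\mu=\frac{\varphi}{\eta},\qquad F=\frac{\Re\varphi}{|\eta|}.
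\end{equation}
All these functions extend real analytically across the boundary of $Y$. From $\eta_{w}/\eta=\frac23\psi_{w}/\psi$ and $\omega_{w}=\psi z_{w}$ we get
\begin{equation}\label{eq:muphi}
\mu=\frac23\,\frac{\psi_{w}/\psi}{\psi z_{w}},\qquad\varphi^{3}=-\frac{8}{27}\,\frac{(\psi_{w}/\psi)^{3}}{\Phi}.
\end{equation}
If $\psi$ is constant, then $\varphi$, $\mu$ and $F$ vanish identically. Otherwise, by lemma \ref{lem:rational}, $\mu$ is a power product of size at most $CN$, and
\begin{equation}\label{eq:rat}
\varphi^{3},\qquad\frac{\varphi_{w}}{\varphi},\qquad\frac{\eta_{w}}{\eta},\qquad\rho=\frac{\varphi_{w}/\varphi}{\eta_{w}/\eta},\qquad R=\Big(\rho-\frac12\Big)^{3}\varphi^{6}
\end{equation}
are rational functions of $w$ of degree at most $CN$.

For small $\eps>0$, let $D_{\eps}$ be $\overline{\D}$ with the open discs of radius $\eps$ around the points of $E$ removed. Let $Y_{\eps}$ be the part of $Y$ lying over $D_{\eps}$.

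\subsection{Proofs of lemmata}

\noindent We first relate the two maps. Let $t\in(0,1)$ be a regular value of $|\omega|$. By theorem \ref{thm:concavity}, $Z_{t}$ is a compact smooth curve in $\D\setminus E$. It is locally parametrized by $\theta$, where $\omega=te^{i\theta}$, and then $dz/d\theta=i\omega/\psi$. Choose a local branch $\eta=|\eta|e^{i\Theta}$. Since $i/\psi=\pm|\psi|^{-1}e^{-3i\Theta/2}$, we have along $Z_{t}$
\begin{equation}\label{eq:caustic}
\frac{dV_{t}}{d\theta}=2it\,e^{i\theta/2}\Im\Big(e^{i\theta/2}\frac{dz}{d\theta}\Big)=\pm\frac{2it^{2}}{|\psi|}\,e^{i\theta/2}\sin\frac{3(\theta-\Theta)}{2}.
\end{equation}
The first equality is the standard description of the caustic of a harmonic mapping (cf.~\cite{Ly}). We call a point of $Z_{t}$ a \emph{cusp} if the sine in \eqref{eq:caustic} changes sign there. This does not depend on the branch of $\eta$.

\begin{lem}\label{lem:cusp}
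Over every cusp there lies an isolated zero of $G_{t}$ of local degree $\pm1$.
\end{lem}

\begin{proof}
At a cusp $\theta-\Theta\in\frac{2\pi}{3}\mathbb{Z}$, so we may choose the branch with $\Theta=\theta$ at this point. In the local coordinates $\omega=re^{i\theta}$,
\[
G_{t}=e^{i\Theta}\big(re^{i(\theta-\Theta)}-t\big).
\]
Hence $G_{t}$ has locally the same zeros and the same degree as the map $(r,\theta)\mapsto(r-t,\,\theta-\Theta(r,\theta))$. On the line $r=t$ the second component is analytic and changes sign. So the zero is isolated and has degree $\pm1$.
\end{proof}

The next computation is the reason why a third map is not needed.

\begin{lem}\label{lem:fold}
In the coordinate $\omega$, the Jacobian of $G_{t}$ is $1-tF$. Suppose that $\psi$ is not constant and that $1/t$ is a regular value of $F$. Let $e$ be a unit vector, and let $x$ be an interior point of $Y$ on the curve $\Gamma=\{F=1/t\}$ at which the derivative of $\Im(\bar eG_{t})$ along $\Gamma$ changes sign. Then at least one of the following holds.
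\begin{enumerate}
\item\label{it:dir} $e\mu(x)$ is real.
\item\label{it:R} The rational function $R$ is not constant, and $R(x)$ is real.
\end{enumerate}
\end{lem}

\begin{proof}
We identify tangent vectors with complex numbers $v$ by means of the coordinate $\omega$. Then $d\log\eta(v)=\mu v$, and
\begin{equation}\label{eq:dG}
dG_{t}(v)=v-it\frac{\eta}{|\eta|}\Im(\mu v).
\end{equation}
This is a rank one perturbation of the identity, with determinant $1-t\Im(i\mu\eta)/|\eta|=1-tF$.

On $\Gamma$ we have $\varphi\neq0$. By \eqref{eq:dG}, the kernel of $dG_{t}$ is spanned there by $i\eta$, and the image is the line $\{v:\Im(\mu v)=0\}$. Let $\tau\ne0$ be tangent to $\Gamma$ at $x$. By assumption $dG_{t}(\tau)$ is a real multiple of $e$. If it is non-zero, then $e$ lies in the image and \eqref{it:dir} holds.

Otherwise $i\eta$ is tangent to $\Gamma$ at $x$, that is, $dF(i\eta)=0$. Wherever $\varphi\neq0$ we have $d\log\eta(i\eta)=i\varphi$ and $d\varphi(i\eta)=i\rho\varphi^{2}$. Therefore
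\begin{equation}\label{eq:key}
|\eta|\,dF(i\eta)=-\Im(\rho\varphi^{2})+\Re\varphi\,\Im\varphi=-\Im\Big(\big(\rho-\tfrac12\big)\varphi^{2}\Big).
\end{equation}
So $(\rho-\frac12)\varphi^{2}$ is real at $x$, and so is its cube $R$. If $R$ were constant, then $(\rho-\frac12)\varphi^{2}$ would be constant near $x$, and \eqref{eq:key} would vanish near $x$. Then $G_{t}$ would be constant along $\Gamma$ near $x$, contrary to the change of sign. Hence \eqref{it:R} holds.
\end{proof}

The following two lemmata count the points of the two kinds. Both rest on one observation. Assume that $\psi$ is not constant. Let $\gamma$ be an arc in $\overline{\D}\setminus E$ avoiding the zeros of $\mu$, with a continuous non-vanishing tangent field $X$, written in the coordinate $w$. On each of the three lifts of $\gamma$ to $Y$,
\begin{equation}\label{eq:B}
|\eta|\,dF(X)=\Re(\varphi B),\qquad B=\frac{\varphi_{w}}{\varphi}X-\Re\Big(\frac{\eta_{w}}{\eta}X\Big).
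\end{equation}
The function $Q=\varphi^{3}B^{3}$ does not depend on the lift. The observation is:
\begin{equation}\label{eq:mono}
\begin{minipage}{0.85\textwidth}
\emph{If each of $|Q|^{2}$ and $\Re Q$ vanishes on $\gamma$ either identically or nowhere, then on each lift of $\gamma$ the function $F$ is constant or strictly monotone.}
\end{minipage}
\end{equation}
Indeed, if $Q\equiv0$, then $F$ is constant. If $\Re Q$ has no zeros, then $\varphi B$ is never purely imaginary. In the remaining case $Q$ is non-zero and purely imaginary, so $\arg(\varphi B)$ is constant.

\begin{lem}\label{lem:alg}
Let $\psi$ be non-constant and let $W$ be an algebraic curve of degree at most $D$, where $D\geq1$. For all but finitely many $s$, at most $CD(D+N)$ points of the set $\{F=s\}\subset Y$ lie over $W$.
\end{lem}

\begin{proof}
Let $X$ be the gradient of a square-free equation of $W$, rotated by a right angle. By \eqref{eq:rat} and \eqref{eq:B}, $|Q|^{2}$ and $\Re Q$ are rational functions of $\Re w$ and $\Im w$ of degree at most $C(D+N)$. Apply lemma \ref{lem:bezout} to their numerators and to $|w|^{2}-1$, with $S$ consisting of $E$ and the zeros of $\mu$. This divides the part of $Y$ over $W$ into at most $CD(D+N)$ points and arcs. By \eqref{eq:mono}, $F$ is constant or strictly monotone on each arc. We exclude the finitely many constant values. Any other value is taken at most once on each piece.
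\end{proof}

The curves on which $e\mu$ is real are in general not algebraic. We treat them by averaging over $e$.

\begin{lem}\label{lem:dir}
Let $\psi$ be non-constant. There is a set of unit vectors $e$, of positive measure, with the following property. For all but finitely many $s$, at most $CN^{2}$ points of $Y$ satisfy both $F=s$ and $e\mu\in\R$.
\end{lem}

\begin{proof}
If $\mu$ is constant, then it is non-zero, and any $e$ with $e\mu\notin\R$ will do. Otherwise write $\mu=A\prod(w-b_{k})^{\gamma_{k}}$, and let $E'$ consist of $E$ and the zeros of $\mu$ in $\overline{\D}$. By \eqref{eq:side} and its derivative along a side, the function $\mu=\frac23\psi^{-2}\,d\psi/dz$ has constant argument on each arc of $\partial\D\setminus E'$. We discard the finitely many $e$ for which $e\mu$ is real on one of these arcs or at a critical point of $\mu$ in $\D\setminus E'$. For the remaining $e$, the set
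\[
\Lambda_{e}=\{w\in\overline{\D}\setminus E':\ e\mu(w)\in\R\}
\]
is a smooth curve contained in $\D$, with tangent field $X=\mu/\mu_{w}$.

The function $|\mu|$ is strictly monotone along $\Lambda_{e}$. So each component is an open arc whose ends tend to points of $E'$. Near $p\in E'$ the function $\mu$ is $(w-p)^{\gamma}$ times a non-vanishing holomorphic function. If $\gamma\neq0$, then $\mu$ is a power of a local coordinate, and at most $2|\gamma|+2$ ends tend to $p$. If $\gamma=0$, then $p\in\partial\D$, since $\mu$ has a pole at each zero of $\psi$ in $\D$. In this case no end tends to $p$, by the choice of $e$. Hence $\Lambda_{e}$ has at most $CN$ components.

The field $X$ is rational of degree at most $CN$ and does not depend on $e$. Let $W$ be the zero set of the product of those numerators of $|Q|^{2}$ and $\Re Q$ which are not identically zero. This is an algebraic curve, possibly empty, of degree $D\leq CN$, and it does not depend on $e$. Almost every line through $b_{k}$ meets $W$ in at most $D$ points, so $\int_{W}|d\arg(w-b_{k})|\leq\pi D$. The area formula gives
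\[
\int_{0}^{\pi}\big|\Lambda_{e^{ia}}\cap W\big|\,da=\int_{W\cap(\D\setminus E')}|d\arg\mu|\leq\pi D\sum_{k}|\gamma_{k}|\leq CN^{2}.
\]
Thus $|\Lambda_{e}\cap W|\leq CN^{2}$ for a set of $e$ of positive measure. For such $e$ the points of $W$ divide $\Lambda_{e}$ into at most $CN^{2}$ points and arcs. Observation \eqref{eq:mono} applies to each arc, and we conclude as in lemma \ref{lem:alg}.
\end{proof}

It remains to control the boundary terms in lemma \ref{lem:rolle}.

\begin{lem}\label{lem:bdry}
For all but finitely many unit vectors $e$ the following holds for every $t>0$. If $b\in\R$ lies outside a finite set and $\eps$ is sufficiently small, then $\Im(\bar eV_{t})=b$ has at most $CN$ solutions on $\partial D_{\eps}$, and $\Im(\bar eG_{t})=b$ has at most $CN$ solutions on $\partial Y_{\eps}$.
\end{lem}

\begin{proof}
Consider an arc of $\partial\D\setminus E$. It corresponds to part of a side, with some direction $e_{0}$. By \eqref{eq:side} we have $e_{0}^{2}\omega=1+i\sigma$ on it, with $\sigma$ real. Since $\psi\ne0$, the function $\sigma$ is strictly monotone. The derivative of $V_{t}$ along the side is $\bar e_{0}(1-t+i\sigma)$. So the derivative of $\Im(\bar eV_{t})$ vanishes identically or at most once. Again by \eqref{eq:side}, $\eta/|\eta|$ is constant on each lift of the arc, so $\Im(\bar eG_{t})$ is an affine function of $\sigma$ there. After excluding constant values of the two functions, these arcs contribute at most $CN$ solutions.

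Next consider the circular arc $w=p+\eps e^{i\beta}$ around a point $p\in E$, as $\eps\to0$. If $p$ does not correspond to a reflex vertex, then $V_{t}$ has a finite limit at $p$. Apart from one value of $b$, there are then no solutions on this arc. At a reflex vertex, lemma \ref{lem:vertex} shows that $\eps^{\alpha-1}(\Im(\bar eV_{t})-b)$ converges in $C^{1}$, as a function of $\beta$, to a non-zero sinusoid of frequency $\alpha-1$. The zeros of the limit are simple, so there are at most $C$ solutions.

For $G_{t}$, write $\psi$ as $(w-p)^{\gamma}$ times a non-vanishing holomorphic function. On each sheet $\eta/|\eta|$ converges in $C^{1}$ to a function $e^{i(2\gamma\beta/3+\beta_{0})}$. By lemma \ref{lem:vertex} there are three cases.

If $p$ is not a vertex, or is a vertex with $\alpha<\frac12$, then $\omega$ converges in $C^{1}$ to a constant. So $\Im(\bar eG_{t})$ converges in $C^1$ to a constant plus a sinusoid of frequency $2|\gamma|/3$. If $b$ is not a critical value of the limit, there are at most $C(1+|\gamma|)$ solutions.

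If $\alpha>\frac12$, then $\eps^{2\alpha-1}(\Im(\bar eG_{t})-b)$ converges in $C^{1}$ to a non-zero sinusoid of frequency $2\alpha-1$. There are at most $C$ solutions.

If $\alpha=\frac12$, then $G_{t}/\log\eps$ converges uniformly to a non-zero constant which does not depend on $t$. There are no solutions unless $e$ is parallel to this constant, and we exclude such $e$.

The sum of $1+|\gamma|$ over $E$ is at most $CN$ by lemma \ref{lem:rational}, and the claim follows.
\end{proof}

\subsection{Proof of theorem \ref{thm:main}}

\begin{prop}\label{prop:cusps}
For every regular value $t\in(0,1)$ of $|\omega|$, the curve $Z_{t}$ contains at most $CN^{2}$ cusps.
\end{prop}

\begin{proof}
Suppose that $Z_t$ contains $k$ cusps. By lemma \ref{lem:cusp} and the stability of the degree, there are $k$ disjoint closed discs in the interior of $Y$ and a number $\delta>0$ with the following property. Whenever $|t'-t|<\delta$ and $|\xi|<\delta$, each disc contains a solution of $G_{t'}=\xi$.

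Assume first that $\psi$ is not constant. We choose the parameters in the following order.
\begin{enumerate}
\item The unit vector $e$ satisfies lemmata \ref{lem:dir} and \ref{lem:bdry}.
\item The number $t'>0$, with $|t'-t|<\delta$, is such that $s=1/t'$ is a regular value of $F$ and is not exceptional in lemma \ref{lem:dir}. We also require that $s$ is not exceptional in lemma \ref{lem:alg} for the unit circle, for the circles of radii $1/m$, $m\in\mathbb{N}$, around the points of $E$, and, if $R$ is not constant, for the curve defined by the numerator of $\Im R$.
\item Put $f=\Im(\bar eG_{t'})$. The point $\xi$, with $|\xi|<\delta$, is a regular value of $G_{t'}$. The number $b=\Im(\bar e\xi)$ is a regular value of $f$ and is not exceptional in lemma \ref{lem:bdry}. Moreover, $f$ is not identically equal to $b$ on any arc of $\{F=s\}$.
\item The number $\eps=1/m$ is so small that lemma \ref{lem:bdry} applies and the $k$ discs lie in the interior of $Y_{\eps}$.
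\end{enumerate}
By Sard's theorem, the conditions on $t'$ and on $\xi$ exclude only sets of measure zero.

Let $\Gamma=\{F=s\}\cap\operatorname{int}Y_{\eps}$. We apply lemma \ref{lem:rolle} on $Y_{\eps}$ to the curve $\{f=b\}$ and the function $\Re(\bar eG_{t'})$. The derivative of this function along the curve vanishes only where the Jacobian of $G_{t'}$ does, that is, on $\Gamma$. With lemma \ref{lem:bdry} this gives
\begin{equation}\label{eq:step1}
k\leq CN+\big|\Gamma\cap\{f=b\}\big|.
\end{equation}

We apply lemma \ref{lem:rolle} again, now to the curve $\Gamma$ and the function $f$. All solutions of $f=b$ on $\Gamma$ are isolated, by the choice of $b$. The boundary of $Y_{\eps}$ lies over at most $CN$ circles, so by lemma \ref{lem:alg} it contains at most $CN^{2}$ points with $F=s$. By lemma \ref{lem:fold}, the derivative of $f$ along $\Gamma$ can change sign only at points of two kinds. There are at most $CN^{2}$ points of the first kind, by lemma \ref{lem:dir}. Those of the second kind lie over the curve $\Im R=0$, whose degree is at most $CN$. By lemma \ref{lem:alg} there are at most $CN^{2}$ of them. Hence $|\Gamma\cap\{f=b\}|\leq CN^{2}$, and \eqref{eq:step1} gives $k\leq CN^{2}$.

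If $\psi$ is constant, we omit the conditions involving $F$, $\mu$ and $R$. Then $\Gamma$ is empty, and \eqref{eq:step1} already gives the claim.
\end{proof}

\begin{prop}\label{prop:valence}
For every $\xi\in\C$, the equation $V=\xi$ has at most $CN^{2}$ solutions in $P$ at which $dV$ is invertible.
\end{prop}

\begin{proof}
Take $k$ such solutions. By the implicit function theorem, $V_{t}=\xi'$ has at least $k$ isolated solutions, in a fixed compact subset of $P$, for all $(t,\xi')$ close to $(1,\xi)$. Choose $e$ as in lemma \ref{lem:bdry} and a regular value $t<1$ of $|\omega|$ close to $1$. Put $f=\Im(\bar eV_{t})$.

Next choose $\xi'\notin V_{t}(E\cap\D)$ close to $\xi$, such that $b=\Im(\bar e\xi')$ is a regular value of $f$, is not exceptional in lemma \ref{lem:bdry}, and is not taken identically by $f$ on a component of $Z_{t}$. For small $\eps$, the $k$ solutions and the curve $Z_{t}$ lie in the interior of $D_{\eps}$. As in \eqref{eq:step1}, lemmata \ref{lem:rolle} and \ref{lem:bdry} give
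\[
k\leq CN+\big|Z_{t}\cap\{f=b\}\big|.
\]

The curve $Z_{t}$ is a union of circles. So the last term is at most the number of sign changes of the derivative of $f$ along $Z_{t}$. By \eqref{eq:caustic}, a sign change occurs only at a cusp or where $\Re(\bar ee^{i\theta/2})=0$. The latter condition means $\omega=-te^{2}$, and it holds at $N_{c}-2$ points by theorem \ref{thm:concavity}\eqref{it:deg}. The cusps are counted by proposition \ref{prop:cusps}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
We first show that the critical points are isolated. Near a critical point we may rotate the coordinates so that $u_{yy}\neq0$. Then $\{u_{y}=0\}$ is an analytic arc, on which $u_{x}$ either has an isolated zero or vanishes identically. Hence the non-isolated critical points form a one-dimensional submanifold which is closed in $P$. On each of its components $u$ is a positive constant. So such a component is compact, and is therefore a Jordan curve. As $P$ is simply connected, this curve bounds a region $U\subset P$. Then
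\[
-2\operatorname{area}(U)=\int_{U}\Delta u=\int_{\partial U}\partial_{\nu}u=0,
\]
which is absurd.

Now take any $k$ critical points. At each of them $dV$ has rank one or two. Choose a unit vector $v\in\C$ which does not lie in the image of $dV$ at any of the points of rank one. Then $V$ is transversal to the line $\R v$ near each of the $k$ points. The preimage of this line is locally an analytic arc, on which $V=gv$ for a real analytic function $g$ with an isolated zero. The function $g$ takes all sufficiently small values of at least one sign, at nearby points where its derivative is non-zero. By transversality, $dV$ is invertible at such points.

Thus, for small $\delta>0$, each of the $k$ critical points gives rise to its own solution of $V=\delta v$ or of $V=-\delta v$ with $dV$ invertible. Proposition \ref{prop:valence} yields $k\leq CN^{2}$.
\end{proof}

\section{Polygons with many critical points}\label{sec:ex}

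\noindent The examples are chains of triangles joined by narrow necks.

\begin{proof}[Proof of proposition \ref{prop:example}]
For $0<\delta<1$, let $P_{\delta}$ be bounded below by the segment from $(0,0)$ to $(2k,0)$, and above by the broken line through
\[
(0,0),\ (1,1),\ (2,\delta),\ (3,1),\ \dots,\ (2k-2,\delta),\ (2k-1,1),\ (2k,0).
\]
This polygon has $2k+1$ vertices, of which $k+2$ are convex. It contains the triangles $T_{j}$, $1\le j\le k$, with vertices $(2j-2,0)$, $(2j,0)$ and $(2j-1,1)$.

Let $m>0$ be the maximum of the torsion function of $T_{j}$. By the maximum principle, $\max_{\overline{T_{j}}}u\geq m$ and $u\leq y(1-y)$. In particular $u\leq\delta$ on the necks $\{2j\}\times[0,\delta]$. If $\delta<m$, each of the $k$ chambers into which the necks divide $P_\delta$ contains a local maximum.

By theorem \ref{thm:main}, for small $a>0$ there are no critical values in $(0,a]$. The sets $\{u\geq a'\}$ with $0<a'\leq a$ retract onto $\{u\geq a\}$ and exhaust $P_\delta$. So $\{u\geq a\}$ is a closed disc, and the indices of the critical points add up to one. Since the Hessian has a negative eigenvalue, the splitting lemma shows that the index is $1$ at a local maximum and is $0$ or $-1$ at any other critical point. Hence there are at least $2k-1$ critical points. Cutting off a sufficiently small corner at $(1,1)$ adds one vertex and does not affect this argument. This gives $N-3$ critical points for even $N$.

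Finally let $\delta\to0$. The polygons $P_\delta$ satisfy a uniform exterior cone condition, so $u$ tends to zero uniformly on $\partial T_j$. Thus it converges on $T_{j}$ to the torsion function of $T_{j}$. By lemma \ref{lem:vertex}, for the latter function $|\omega|\to\sqrt{2}$ at the two vertices of angle $\pi/4$. Fix a small $r>0$. By reflection across the sides, the third derivatives of $u$ are bounded, uniformly in $\delta$, near the arcs $P_{\delta}\cap\{|z-2j|=r\}$, $1\le j<k$. It follows that $|\omega|>1$ on these arcs for small $\delta$.

Each $T_{j}$ contains an umbilic of its own torsion function, by theorem \ref{thm:concavity}. For small $\delta$ these $k$ points lie in $\Cv$, and they are separated from one another by the arcs above. So $\Cv$ has at least $k$ components, and exactly $k$ by theorem \ref{thm:concavity}\eqref{it:comp}.
\end{proof}

\section{Summary}\label{sec:sum}

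\noindent On a simple polygon, the number of vertices alone controls the number of critical points of the torsion function. The largest possible number for $N$ vertices lies between $N-3$ and $CN^{2}$. The umbilics are counted exactly, and their number depends only on how many vertices are convex.

The equation $-\Delta u=2$ was used through the holomorphy of $u_{zz}$. The straightness of the sides and the simple connectivity were used to make $u_{zzz}z_{w}^{3}$ a rational function. The following questions remain open.
\begin{enumerate}
\item Is the number of critical points at most $CN$? For rational harmonic functions a linear bound comes from complex dynamics \cite{KN}. Here the critical points are the fixed points of the anti-holomorphic map $z\mapsto z+\overline{V(z)}$, but this map need not send $P$ into itself.
\item Does a quadratic bound hold for polygons with holes, where $N$ is the total number of vertices?
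\item Is the number of critical points of the first Dirichlet eigenfunction of a simple polygon bounded in terms of $N$?
\item Is the number of isolated critical points of the torsion function of a polyhedron in $\R^{3}$ bounded in terms of the number of faces?
\end{enumerate}

\end{document}
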